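\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\inv}{inv}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oF}{\overline{\mathbb{F}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}

\title[Division algebras and algebraic projective planes]{Division algebras of additive polynomials and algebraic projective planes}
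\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the division rings, algebraic over their center, whose projective planes can be realized by algebraic
dependence in characteristic $p$. A noncommutative one of characteristic $p$ occurs exactly when its center is a global
function field and it remains a division algebra at some place. More generally, we find the dimensions in which such a
ring acts on a vector group up to isogeny. As an application, a finite matroid is representable by additive polynomials
if and only if it is linear over a nondiscrete locally compact division ring of characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Algebraic dependence in a field extension satisfies the same axioms as linear dependence in a vector space, and a basic
problem about algebraic matroids is to decide which linear geometries it can realize. Let $K$ be an algebraically closed
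field and let $D$ be a division ring. The projective plane $\PP^2(D)$ is called \textit{algebraic over $K$} if its points
can be mapped to a field extension of $K$ so that the rank of every finite set of points equals the transcendence degree of
its image over $K$. Lindstr\"om \cite{Li85} proved Desargues' theorem for algebraic dependence, so there are no other
projective planes to consider.

By the theorem of Evans and Hrushovski \cite{EH}, every algebraic plane lies in the plane over
$\End^\circ(G)$, the division ring of fractions of the endomorphism ring of a connected one-dimensional algebraic group $G$
over $K$. If $G$ is the multiplicative group or an elliptic curve, then $\End^\circ(G)$ has dimension at most $4$ over $\Q$,
and its division subrings are known. In characteristic zero $\End^\circ(\G_a)=K$, and the algebraic planes are the planes
over the subfields of $K$; see also \cite{Gi}.

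There remains the additive group in characteristic $p>0$. Its endomorphisms are the additive polynomials. They form the ring
$K\{\tau\}$ with $\tau c=c^p\tau$, whose division ring of fractions $K(\tau)$ has infinite dimension over its center $\F_p$.
Lindstr\"om \cite{Li88} showed that linear dependence over $K(\tau)$ is algebraic dependence, and this ring is a principal
source of nonlinear algebraic matroids; see \cite{BCD, BY}. To list the algebraic planes, one has to know which division
rings embed into $K(\tau)$.

Some of them come from Drinfeld modules. Commutative subrings of $K\{\tau\}$ were studied by Drinfeld \cite{DrComm} and
Mumford \cite{Mu}. The endomorphism algebras of Drinfeld modules were described over finite fields by Drinfeld \cite{Dr77}
and Gekeler \cite{Ge}, and in the non-isotrivial case of special characteristic by Papikian \cite{Pa}. Each of these algebras
is ramified at no more than two places of its center. These results do not answer the question, since a subfield of $K(\tau)$
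need not contain a polynomial of positive degree. We have not found an answer in the literature, and we give one here for all
division rings that are algebraic over their center.

\subsection{Main results}
From now on $K$ has characteristic $p>0$. We consider division rings $D$, with center $Z$, such that
\begin{equation}\tag{$*$}\label{star}
\text{$D$ is algebraic over $Z$, or $Z$ is not an algebraic extension of $\F_p$.}
\end{equation}
This includes all fields and all division rings of finite dimension over their center.

\begin{thmx}\label{thmA}
Let $D$ be a division ring satisfying \eqref{star}. The plane $\PP^2(D)$ is algebraic over $K$ if and only if $D$ is
isomorphic to one of the following:
\begin{enumerate}
\item a subfield of $K$;
\item a finite-dimensional central division algebra over a global function field $Z$ of characteristic $p$, such that
$D\otimes_ZZ_v$ is a division algebra for at least one place $v$ of $Z$;
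\item $\Q$, an imaginary quadratic field, or the quaternion algebra over $\Q$ ramified at $p$ and $\infty$.
\end{enumerate}
\end{thmx}

The condition in (2) puts no bound on the number of ramified places. It always holds when the degree of $D$ is a prime
power, and it first fails in degree $6$; see Corollary \ref{corSemigroup} and Example \ref{exSix}. The rings excluded by
\eqref{star} are those which have center algebraic over $\F_p$ and contain a transcendental element, such as $K(\tau)$
itself. We do not classify them.

Theorem \ref{thmA} comes from the case $n=1$ of the next result. The ring $\Mat_n(K(\tau))$ is the endomorphism ring of
$\G_a^n$ with the isogenies inverted. If $D$ is a central division algebra over a global field $Z$, then
$D\otimes_ZZ_v\cong\Mat_{\kappa_v}(\Delta_v)$ with $\Delta_v$ a division algebra, and $\kappa_v=\kappa_v(D)$ is called the
\textit{capacity} of $D$ at $v$.

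\begin{thmx}\label{thmB}
Let $D$ be a division ring satisfying \eqref{star}, and let $n\geq1$. There is an embedding
$D\hookrightarrow\Mat_n(K(\tau))$ if and only if $[D:Z]=d^2$ is finite and at least one of the following holds:
\begin{enumerate}
\item $Z$ is isomorphic to a subfield of $K$, and $d$ divides $n$;
\item $Z$ is a global function field of characteristic $p$, and $n$ is a sum of capacities $\kappa_v(D)$, with repetitions
allowed.
\end{enumerate}
In case (2) there is an embedding into $\Mat_n(\oF_p(\tau))$.
\end{thmx}

A linear action of $D$ on $K^n$ exists only if $d$ divides $n$. In case (2), by contrast, the least possible $n$ is
$\min_v\kappa_v(D)$, and every large $n$ is possible. Every numerical semigroup arises as the set of possible dimensions
for some $D$.

A finite matroid is \textit{additive} in characteristic $p$ if it is given by the algebraic dependence of additive polynomials
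in several variables over a field of characteristic $p$. These are the $p$-polynomial representations of \cite{Li88}.
Theorem \ref{thmB} leads to a description of this class by ordinary linear algebra.

\begin{thmx}\label{thmC}
\begin{enumerate}
\item A finite matroid is additive in characteristic $p$ if and only if it is linear over a nondiscrete locally compact
division ring of characteristic $p$. In particular, every such matroid is algebraic over $\F_p$.
\item Let $D$ be a central division algebra over a global function field $Z$ of characteristic $p$. All finite matroids
linear over $D$ are additive in characteristic $p$ if and only if $\kappa_v(D)=1$ for some $v$. If there is no such $v$,
there is a counterexample of rank $3$.
\end{enumerate}
\end{thmx}

\subsection{Methods}
To construct embeddings, we enlarge the center of $D$ so that a chosen place $v$ splits into two places and all other
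ramification disappears. The two new places serve as the characteristic and the place at infinity of a Drinfeld module over
$\oF_p$, and the embedding criterion by local invariants \cite[Cor.~7.2]{Pa} applies.

For the converse, let $z$ be a transcendental central element of $D$. Either $z$ has an eigenvalue in $K$, which gives a linear
action of $D$, or the centralizer of $z$ has finite dimension over $\F_p(z)$. The proof adapts Anderson's description of
endomorphisms by semilinear algebra \cite{An} to operators with denominators. We then find an order of $D$ which preserves a
lattice over the valuation ring of $K(\tau)$, and read off the capacities from the reduction of this lattice. The reduction
plays the role of the Lie algebra. Theorem \ref{thmC} also uses Greenberg's approximation theorem \cite{Gr} and the classical
construction of von Staudt, for which see \cite{KPY}.

\subsection{Notation and conventions}
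Ring homomorphisms preserve $1$. Central division algebras over local and global fields are finite-dimensional.
Put $R=K\{\tau\}$ and $Q=K(\tau)$. Since $K$ is perfect, $R$ is left and right Euclidean, so finitely many elements of $Q$ have
a common denominator on either side. We regard $Q$ as a subring of the division ring $K(\!(\tau)\!)$ of twisted Laurent series.
Let $O\subset Q$ be the valuation ring of the order in $\tau$. Its maximal ideal is $\fm=\tau O=O\tau$, its residue field
is $K$, and its nonzero one-sided ideals are the powers of $\fm$.

In \S\S\ref{sCent}--\ref{sProofB}, $V$ denotes a right $Q$-vector space of dimension $n\geq1$, so that
$\End_Q(V)\cong\Mat_n(Q)$. An element $z\in\End_Q(V)$ is \textit{transcendental} if $f(z)$ is invertible for all nonzero
$f\in\F_p[T]$. Given $z$, we make $V$ a right $Q[T]$-module by letting the central variable $T$ act as $z$. Projective planes
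and linear matroids are formed from row vectors and left linear dependence.

\section{Division algebras over global fields}\label{sCSA}

Let $Z$ be a global function field of characteristic $p$, and let $D$ be a central division algebra of degree $d$ over $Z$.
Let $\F_v$ be the residue field at a place $v$, and let $d_v$ be the order of $\inv_v(D)\in\Q/\Z$. We use the following facts.
For the first three see \cite[\S\S10, 11, 14, 17, 31, 32]{Re}.

\begin{itemize}
\item[(F1)] \textit{Invariants.} The local invariants identify the Brauer group of $Z$ with the group of finitely supported
families in $\Q/\Z$ of sum $0$. The degree $d$ is the least common multiple of the $d_v$, and $\kappa_v(D)=d/d_v$.
\item[(F2)] \textit{Extension of the center.} If $Z'/Z$ is finite and $w$ is a place of $Z'$ above $v$, then
$\inv_w(D\otimes_ZZ')=[Z'_w:Z_v]\inv_v(D)$.
\item[(F3)] \textit{Maximal orders.} Let $y\in Z$ be nonconstant and let $A$ be the integral closure of $\F_p[y]$ in $Z$.
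Then $D$ contains a maximal $A$-order $\cO$, and $\cO$ is a finitely generated $\F_p[y]$-module. For a maximal ideal $v$ of
$A$, the quotient of $\cO/v\cO$ by its radical is $\Mat_{\kappa_v}(\F')$ with $[\F':\F_v]=d_v$.
\item[(F4)] \textit{Drinfeld modules.} Suppose that $D$ has invariants $-1/d$ and $1/d$ at two distinct places $w_-$ and $w_+$,
and $0$ elsewhere. Let $A\subset Z$ be the ring of functions with no pole outside $w_-$. Then $D$ embeds into
$\End(\psi)\otimes_AZ$ for a Drinfeld $A$-module $\psi$ over $\oF_p$ of rank $d$ and characteristic $w_+$.
This is \cite[Cor.~7.2]{Pa} with $e=1$ and $r'=d$. It is the supersingular case, which goes back to \cite{Dr77, Ge}.
\end{itemize}

In (F4), $\End(\psi)$ is a subring of $\oF_p\{\tau\}$, and $\End(\psi)\otimes_AZ$ is obtained from it by inverting nonzero
central elements. Hence the algebra $D$ of (F4) embeds into $\oF_p(\tau)$.

\section{Centralizers}\label{sCent}

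We call $c\in K$ an \textit{eigenvalue} of $z\in\End_Q(V)$ if $ze=ec$ for some nonzero $e\in V$.

\begin{prop}\label{propCent}
Let $z\in\End_Q(V)$ be transcendental, with no eigenvalue in $K$. Then the centralizer $C$ of $z$ in $\End_Q(V)$ has finite
dimension over $\F_p(z)$.
\end{prop}
\begin{proof}
As $K$ is algebraically closed, $V$ is a torsion-free $K[T]$-module. Put $E=K(T)$, and for a $K[T]$-submodule $M\subseteq V$
put $M_E=M\otimes_{K[T]}E\subseteq V_E$. Let $\sigma$ be the automorphism of $E$ which fixes $T$ and sends $c\in K$ to $c^{1/p}$.
Its fixed field is $\F_p(T)$. Right multiplication by $\tau$ extends to a bijective $\sigma$-semilinear map of $V_E$.
The ring $C$ acts $E$-linearly on $V_E$ and commutes with this map.

If $M\subseteq V$ is a finitely generated $R[T]$-submodule, then $\dim_EM_E$ is finite. Indeed, let $e\in V$. The vectors
$e,ze,\dots,z^ne$ are dependent over $Q$. After clearing denominators we obtain a nonzero element
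$\sum_{i=0}^k\tau^ib_i$ of $R[T]$ which kills $e$, with $b_i\in K[T]$ and $b_k\neq0$. The $E$-span of
$e,e\tau,\dots,e\tau^{k-1}$ is therefore stable under $\tau$, and it contains $eR[T]$.

Call an $R[T]$-submodule of $V$ \textit{full} if it spans $V$ over $Q$. Choose a finitely generated full submodule $M$ with
$\dim_EM_E$ as small as possible. For $u\in C$ consider the $R[T]$-submodule
$$
M'=\{m\in M\mid um\in M\}.
$$
If $m\in M$, then $um\in MQ$, so $(um)a\in M$ for some nonzero $a\in R$, and $ma\in M'$. Thus $M'$ is full, and it contains
a finitely generated full submodule. By minimality $M'_E=M_E$. Since $uM'\subseteq M$, we get $uM_E\subseteq M_E$.

The resulting map $C\to\End_E(M_E)$ is injective, because $M$ is full, and it sends $z$ to the scalar $T$. The map $\tau$ is
bijective on $M_E$, being injective and semilinear for an automorphism. Conjugation by it is a $\sigma$-semilinear map of
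$\End_E(M_E)$ which fixes the image of $C$. Fixed vectors which are independent over $\F_p(T)$ are independent over $E$:
take a shortest relation, normalize one coefficient to $1$, and subtract its image. Hence
$\dim_{\F_p(z)}C\leq(\dim_EM_E)^2$.
\end{proof}

\begin{lem}\label{lemEigen}
Let $D\subseteq\End_Q(V)$ be a division ring with center $Z$, and suppose that $V$ has no $D$-stable $Q$-subspace other than
$0$ and $V$. If a transcendental element $z\in Z$ has an eigenvalue in $K$, then $Z$ embeds into $K$, and $[D:Z]=d^2$ with
$d\mid n$.
\end{lem}
\begin{proof}
Let $c$ be the eigenvalue and put $W=\{e\in V\mid ze=ec\}$. This is a nonzero $D$-stable $K$-subspace, so it spans $V$ over $Q$.
Since $f(z)e=ef(c)$ for $e\in W$ and $f\in\F_p[T]$, the element $c$ is transcendental over $\F_p$. Thus $c^{p^j}\neq c$ for
$j\neq0$, and comparison of Laurent coefficients shows that the centralizer of $c$ in $Q$ is $K$.

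Suppose that some $K$-independent vectors of $W$ are dependent over $Q$, and take a shortest relation
$e_1+\sum_{i>1}e_ia_i=0$ among them. Apply $z$, and subtract the relation multiplied on the right by $c$. This gives
$\sum_{i>1}e_i(ca_i-a_ic)=0$. So every $a_i$ commutes with $c$ and lies in $K$, a contradiction. Therefore $\dim_KW=n$.

Let $S$ be a composition factor of the $D\otimes_{\F_p}K$-module $W$. By Schur's lemma, $Z$ acts on $S$ through an embedding
$Z\to K$, so $S$ is a simple module over $D\otimes_ZK$. This algebra is simple \cite[(15.1)]{Lam}, so it acts faithfully on
$S$. It is therefore finite-dimensional, say isomorphic to $\Mat_d(K)$. Then $[D:Z]=d^2$ and $\dim_KS=d$. Summing over the
composition factors gives $d\mid n$.
\end{proof}

\begin{rem}
For $n=1$ we obtain the following. An element $z\in K(\tau)$ transcendental over $\F_p$ is either conjugate to an element of
$K$, in which case its centralizer is conjugate to $K$, or has a centralizer of finite dimension over $\F_p(z)$.
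\end{rem}

\section{Lattices and capacities}\label{sLatt}

A \textit{lattice} is a finitely generated $O$-submodule $L\subset V$ which spans $V$. It is free of rank $n$, so $L/L\fm$ is
a $K$-vector space of dimension $n$. An element of $\End_Q(V)$ which preserves $L$ acts $K$-linearly on this space.

\begin{lem}\label{lemLattice}
Let $z\in\End_Q(V)$ be transcendental. There is a nonconstant $h\in\F_p[T]$ such that $h(z)^{-1}$ preserves a lattice.
\end{lem}
\begin{proof}
Let $e_1,\dots,e_n$ be a basis of $V$. Each $e_i$ is killed by a nonzero $P_i\in Q[T]$. Multiplying on the right by a power of
$\tau$, we may assume that $P_i\in O[T]$ and that its reduction $\bar P_i\in K[T]$ is nonzero. Choose a monic irreducible
$h\in\F_p[T]$ prime to $\prod_i\bar P_i$, and put $N=\sum_ie_iO[T]$. The $K[T]$-module $N/N\fm$ is killed by
$\prod_i\bar P_i$, so $h$ acts bijectively on it. Hence
\begin{equation}\label{eqN}
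N=h(z)N+N\fm.
\end{equation}

The vectors $z^je_i$ with $0\leq j<\deg h$ generate $N$ over $O[h]$. Arrange them in a row $u=(u_1,\dots,u_k)$.
By \eqref{eqN}, there are $J\geq1$ and matrices $B_j\in\Mat_k(O)$, with $B_0\in\Mat_k(\fm)$, such that
$$
u=uB_0+\sum_{j=1}^Jh(z)^juB_j.
$$
The matrix $1-B_0$ is invertible over $O$. With $y=h(z)^{-1}$ we obtain
$$
y^Ju=\sum_{j=1}^Jy^{J-j}uB_j(1-B_0)^{-1}.
$$
So the lattice generated by the $y^ju_i$ with $0\leq j<J$ is stable under $y$.
\end{proof}

\begin{prop}\label{propCap}
Let $D$ be a central division algebra over a global function field $Z$ of characteristic $p$. If $D$ embeds into $\End_Q(V)$,
then $n$ is a sum of capacities of $D$.
\end{prop}
\begin{proof}
Lemma \ref{lemLattice}, applied to a nonconstant element of $Z$, gives a nonconstant $y\in Z$ and a lattice $L_0$ with
$yL_0\subseteq L_0$. Let $A$ and $\cO$ be as in (F3), and let $\omega_1,\dots,\omega_m$ generate $\cO$ over $\F_p[y]$.
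Then $L=\sum_i\omega_iL_0=\cO L_0$ is a lattice stable under $\cO$. Thus $L/L\fm$ is an $\cO\otimes_{\F_p}K$-module of
dimension $n$ over $K$. It suffices to show that the dimension of each composition factor $S$ is a capacity.

By Schur's lemma, $A$ acts on $S$ through a homomorphism $\chi\colon A\to K$. If $\chi$ is injective, then $S$ is a simple
module over $\cO\otimes_AK=D\otimes_ZK\cong\Mat_d(K)$, where $d$ is the degree of $D$. So $\dim_KS=d$, which is the capacity
at any unramified place. Otherwise $\ker(\chi)$ is a maximal ideal $v$, and $S$ is a simple module over
$(\cO/v\cO)\otimes_{\F_v}K$. The radical of $\cO/v\cO$ generates a nilpotent ideal of this algebra, which kills $S$.
By (F3), $S$ is a simple module over
$$
\Mat_{\kappa_v}(\F')\otimes_{\F_v}K\cong\Mat_{\kappa_v}(K)^{d_v},
$$
so $\dim_KS=\kappa_v$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sProofB}

\subsection{Necessity}
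Let $D\subseteq\End_Q(V)$ satisfy \eqref{star}. Then $D$ has characteristic $p$. If $Z$ is algebraic over $\F_p$, then so is
$D$, and $D$ is commutative by Jacobson's theorem \cite[(13.11)]{Lam}. In this case $D$ embeds into $K$, and (1) holds with
$d=1$.

Otherwise choose $z\in Z$ transcendental over $\F_p$. Take a maximal chain of $D$-stable $Q$-subspaces of $V$, with successive
quotients $V_1,\dots,V_m$. The division ring $D$ acts faithfully on each $V_i$. If $z$ has an eigenvalue in $K$ on every $V_i$,
then Lemma \ref{lemEigen} gives (1), since $n=\sum_i\dim_QV_i$. If $z$ has no eigenvalue in $K$ on some $V_i$, then $D$ has
finite dimension over $\F_p(z)$ by Proposition \ref{propCent}. So $Z$ is a global function field, and
Proposition \ref{propCap}, applied to $V$, gives (2). \qed

\subsection{Sufficiency}
In case (1), $D$ embeds into $D\otimes_ZK\cong\Mat_d(K)$, hence block diagonally into $\Mat_n(K)\subset\Mat_n(Q)$.
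In case (2), take block diagonal sums of the following embeddings.

\begin{prop}\label{propConstr}
Let $D$ be a central division algebra over a global function field $Z$ of characteristic $p$. For every place $v$ of $Z$ there
is an embedding $D\hookrightarrow\Mat_{\kappa_v}(\oF_p(\tau))$.
\end{prop}
\begin{proof}
Let $d$ be the degree of $D$. Since $\inv_v(D)$ has order $d_v$, there is an integer $a\geq1$ with $a\inv_v(D)=1/d_v$.
Choose $b\geq1$ such that $d$ divides $N=a+b$. Then $b\inv_v(D)=-1/d_v$.

Let $\Sigma$ be a nonempty finite set of places which does not contain $v$ and contains all other ramified places of $D$.
For $u\in\Sigma$ choose a monic separable irreducible polynomial $f_u\in Z_u[X]$ of degree $N$. Let $f_v\in Z_v[X]$ be a
product of two distinct monic separable irreducible polynomials of degrees $a$ and $b$. By weak approximation and Krasner's
lemma, there is a monic $f\in Z[X]$ of degree $N$ with $Z_u[X]/(f)\cong Z_u[X]/(f_u)$ for all $u\in\Sigma\cup\{v\}$.
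As $\Sigma$ is nonempty, $Z'=Z[X]/(f)$ is a field.

Above each $u\in\Sigma$ there is one place of $Z'$, of local degree $N$. Above $v$ there are two places $w_+$ and $w_-$, of
local degrees $a$ and $b$. By (F2), the algebra $D\otimes_ZZ'$ has invariants $\pm1/d_v$ at $w_\pm$ and $0$ elsewhere.
By (F1), it is isomorphic to $\Mat_{\kappa_v}(\Delta)$, where $\Delta$ is the central division algebra of degree $d_v$ over
$Z'$ with these invariants. By (F4), $\Delta$ embeds into $\oF_p(\tau)$. Hence
\[
D\subseteq D\otimes_ZZ'\cong\Mat_{\kappa_v}(\Delta)\hookrightarrow\Mat_{\kappa_v}(\oF_p(\tau)).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thmB}. Recall that a \textit{numerical semigroup} is a submonoid of $\Z_{\geq0}$ with
finite complement.

\begin{cor}\label{corSemigroup}
For a central division algebra $D$ over a global function field of characteristic $p$, let $S(D)$ consist of $0$ and the
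integers $n\geq1$ such that $D$ embeds into $\Mat_n(K(\tau))$.
\begin{enumerate}
\item If the degree of $D$ is a prime power, then $D$ embeds into $K(\tau)$.
\item $S(D)$ is a numerical semigroup, and every numerical semigroup equals $S(D)$ for some $D$ with center $\F_p(t)$.
\end{enumerate}
\end{cor}
\begin{proof}
Since the degree $d$ is itself a capacity, Theorem \ref{thmB} says that $S(D)$ is generated by the numbers $d/d_v$.
By (F1) their greatest common divisor is $1$. If $d$ is a prime power, one of them equals $1$. This proves (1) and the first
half of (2).

Let a numerical semigroup be generated by $k_1,\dots,k_m\geq1$, so that $\gcd(k_1,\dots,k_m)=1$, and let $d$ be the least common
multiple of the $k_i$. Take the division algebra with invariants $\pm k_1/d,\dots,\pm k_m/d$ at $2m$ distinct places of
$\F_p(t)$ and $0$ elsewhere. Its degree is $\mathrm{lcm}_i(d/k_i)=d$, and its capacities are $k_1,\dots,k_m$ and $d$.
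\end{proof}

\section{Projective planes and proof of Theorem \ref{thmA}}\label{sPlanes}

The result of Evans and Hrushovski \cite[\S3]{EH} that we use is the following; it is also stated in \cite{Gi, BY}.
If $G$ is $\G_a$, $\G_m$ or an elliptic curve over $K$, then $\PP^2(\End^\circ(G))$ is algebraic over $K$. Conversely, every
projective plane which is algebraic over $K$ is isomorphic to a subplane of $\PP^2(\End^\circ(G))$ for one of these groups.

We also need von Staudt's construction, in a form that applies to finite sets. For a subset $S$ of a division ring $D$ with
$0,1\in S$, let $\PP^2(S)$ be the set of points of $\PP^2(D)$ which have a coordinate vector in $S^3$.

\begin{lem}\label{lemStaudt}
Let $D'$ be a division ring, and let $\alpha\colon\PP^2(S)\to\PP^2(D')$ preserve the ranks of all subsets. There is a map
$\theta\colon S\to D'$ with $\theta(0)=0$ and $\theta(1)=1$ such that, for $a,b\in S$,
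$$
\theta(a+b)=\theta(a)+\theta(b)\ \text{ if } a+b\in S,\qquad \theta(ab)=\theta(a)\theta(b)\ \text{ if } ab\in S.
$$
\end{lem}
\begin{proof}
Choose coordinates in $\PP^2(D')$ in which $\alpha$ fixes $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$. Then it fixes
$(1,1,0)$. Define $\theta$ by $\alpha(1,a,0)=(1,\theta(a),0)$.

The point $(1,a,a)$ lies on the line through $(1,0,0)$ and $(1,1,1)$, and on the line through $(1,a,0)$ and $(0,0,1)$.
So its image is $(1,\theta(a),\theta(a))$. The point $(1,a,b)$ lies on the line through $(1,a,a)$ and $(0,0,1)$, and on the line
through $(1,b,b)$ and $(0,1,0)$. So its image is $(1,\theta(a),\theta(b))$. The point $(0,1,b)$ lies on the line through
$(1,0,0)$ and $(1,1,b)$, and on the line through $(0,1,0)$ and $(0,0,1)$. So its image is $(0,1,\theta(b))$.
The two formulas now follow from the collinearities
\[
(1,a,a+b)=(1,0,b)+a(0,1,1),\qquad (1,a,ab)=(1,0,0)+a(0,1,b).\qedhere
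\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By the theorem of Evans and Hrushovski and Lemma \ref{lemStaudt} with $S=D$, the plane $\PP^2(D)$ is algebraic over $K$ if and
only if $D$ embeds into $\End^\circ(G)$ for one of the groups above. For $G=\G_a$, Theorem \ref{thmB} with $n=1$ gives the
rings in (1) and (2). For $G=\G_m$ we have $\End^\circ(G)=\Q$. By Deuring's theory \cite{De}, the endomorphism algebra of an
elliptic curve over $K$ is one of the rings in (3), and each ring in (3) embeds into the endomorphism algebra of some elliptic
curve over $\oF_p$. Finally, a division subring of a ring in (3) is again in (3).
\end{proof}

\section{Finite matroids and proof of Theorem \ref{thmC}}\label{sMatroids}

A row $(a_1,\dots,a_m)\in R^m$ defines the additive polynomial $a_1(x_1)+\cdots+a_m(x_m)$. By \cite{Li88}, a finite family of
such polynomials is algebraically dependent over $K$ exactly when the rows are left linearly dependent over $K(\tau)$.
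So a finite matroid is additive in characteristic $p$ if and only if it is linear over $K(\tau)$ for some $K$.
For a matrix $X$ whose rows are indexed by the elements of a matroid $\cM$, let $X_I$ be the submatrix with rows in $I$.

\subsection{From additive polynomials to local division rings}
Let $X$ represent $\cM$ over $K(\tau)$. After scaling the rows, $X$ has entries in $R$. For each nonempty independent set $I$
there are a matrix $Y_I$ over $R$ and a nonzero $b_I\in R$ with $X_IY_I=b_I\cdot1$. For each dependent set $I$ there is a nonzero
row $a_I$ over $R$ with $a_IX_I=0$.

Let $B\subset K$ be the $\F_p$-algebra generated by the nonzero coefficients of all these polynomials in $\tau$ and by their
inverses. It is finitely generated, so it has a homomorphism to a finite field $\F_q$. The induced homomorphism
$B\{\tau\}\to\F_q\{\tau\}$ preserves the identities, and the images of $a_I$ and $b_I$ are nonzero. Hence the image of $X$
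represents $\cM$ over $\F_q(\!(\tau)\!)$, which is a nondiscrete locally compact division ring.

\subsection{From local division rings to additive polynomials}
Let $\cM$ be linear over a nondiscrete locally compact division ring $\Delta$ of characteristic $p$. By \cite[Ch.~I, \S4]{We},
$\Delta$ is a central division algebra over a field $\F_q(\!(t)\!)$. Put $Z=\F_q(t)$ and $v=(t)$. Let $D$ be the central division
algebra over $Z$ with invariant $\inv(\Delta)$ at $v$, invariant $-\inv(\Delta)$ at one other place, and $0$ elsewhere.
Then $D\otimes_ZZ_v\cong\Delta$ by (F1).

Over any division ring, a matrix $X$ represents $\cM$ if and only if there are matrices $Y_I$, rows $a_I$ and columns $a'_I$
such that
\begin{equation}\label{eqRep}
X_IY_I=1\quad(I\neq\emptyset\text{ independent}),\qquad a_IX_I=0,\quad a_Ia'_I=1\quad(I\text{ dependent}).
\end{equation}
Expanding the unknowns in a $Z$-basis of $D$ turns \eqref{eqRep} into a finite system of polynomial equations over $Z$.
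It has a solution in $Z_v$. After rescaling the variables and the equations, the coefficients lie in $\F_q[t]$ and the solution
lies in $\F_q[\![t]\!]$. Greenberg's theorem \cite{Gr} says that a system of polynomial equations over an excellent henselian
discrete valuation ring has a solution in that ring if it has one in the completion. Applying it to the henselization of
$\F_q[t]$ at $v$, we obtain a solution in a finite extension $Z'$ of $Z$ contained in $Z_v$.

The field $Z'$ has a place with completion $Z_v$, and at this place $D'=D\otimes_ZZ'$ becomes $\Delta$. So $D'$ is a division
algebra with a place of capacity $1$, and $\cM$ is linear over $D'$. By Proposition \ref{propConstr}, $D'$ embeds into
$\oF_p(\tau)$. Thus $\cM$ is represented by additive polynomials over $\oF_p$. Transcendence degrees over $\oF_p$ and over
$\F_p$ agree, so $\cM$ is algebraic over $\F_p$. This proves Theorem \ref{thmC} (1). \qed

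\subsection{A finite obstruction}
If $\kappa_v(D)=1$ for some $v$, then $D$ embeds into $\oF_p(\tau)$, and every finite matroid linear over $D$ is additive.
Suppose that there is no such $v$. In particular the degree $d$ of $D$ is greater than $1$.

Choose a $Z$-basis of $D$ containing $1$, and let $A\subset Z$ be the ring of functions regular outside a nonempty finite set of
places. If this set is large enough, the $A$-span $\cO$ of the basis is an Azumaya algebra over $A$, so that
$\cO/v\cO\cong\Mat_d(\F_v)$ for every maximal ideal $v$ of $A$. A finite presentation of $A$ and the multiplication table of the
basis give a finite presentation of the ring $\cO$. Write each relation as an equality of two sums of monomials in the generators.
Let $S\subset D$ be a finite set containing $0$, $1$, the generators, and all partial products and partial sums which occur in
these relations.

The matroid $\PP^2(S)$ is finite, has rank $3$, and is linear over $D$. Suppose that it is linear over $K(\tau)$ for some $K$.
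The map $\theta$ of Lemma \ref{lemStaudt} sends the generators to elements which satisfy the relations, so there is a ring
homomorphism $\cO\to K(\tau)$. Its restriction to $A$ is injective, since otherwise it would induce a homomorphism from some
$\Mat_d(\F_v)$ to a division ring. It therefore extends to $D=\cO\otimes_AZ$. This contradicts Proposition \ref{propCap} with
$n=1$, and proves Theorem \ref{thmC} (2). \qed

\section{Examples}\label{sExamples}

\begin{example}\label{exQuat}
\textit{A quaternion algebra with four ramified places.}
Let $p$ be odd. Choose $\varepsilon\in\F_{p^2}^\times$ with $\varepsilon^p=-\varepsilon$, so that $c=\varepsilon^2$ is a
non-square in $\F_p$. Choose $\beta\in\F_{p^2}\setminus\F_p$ with $\beta^{p+1}=1$, and put $a=\beta+\beta^p$, so that
$a\neq\pm2$. In $\F_{p^2}(\tau)$ consider
$$
t=\tau^2+\tau^{-2},\qquad u=(\tau^4-1)(\tau^2-\beta)\tau^{-3}.
$$
The element $\tau^2$ is central in $\F_{p^2}(\tau)$. We have $u\varepsilon=-\varepsilon u$ and
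$$
u^2=(\tau^4-1)^2(\tau^4-a\tau^2+1)\tau^{-6}=(t^2-4)(t-a).
$$
So $\varepsilon$ and $u$ generate the quaternion algebra $\bigl(c,(t^2-4)(t-a)\bigr)$ over $\F_p(t)$, which is ramified at
$t=2,-2,a,\infty$. This is an instance of the construction in Proposition \ref{propConstr}. In $Z'=\F_p(\tau^2)$ the place
$t=\infty$ splits into the zero and the pole of $\tau^2$, and the other three places have local degree $2$.
\end{example}

\begin{example}\label{exSix}
\textit{An algebra of degree six.}
Let $D$ be the central division algebra over $\F_p(t)$ with invariants $\frac12,\frac12,\frac13,\frac23$ at four places and $0$
elsewhere. It has degree $6$, and its capacities are $2$, $3$ and $6$. By Theorem \ref{thmB}, it embeds into $\Mat_n(K(\tau))$
exactly when $n\geq2$. By Theorem \ref{thmA}, $\PP^2(D)$ is not algebraic over $K$. However, $D$ is the tensor product of
division algebras of degrees $2$ and $3$, and the planes over both factors are algebraic over $\oF_p$.
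\end{example}

\begin{example}
\textit{Pappian planes.}
By Theorem \ref{thmA}, the plane over a field of characteristic $p$ is algebraic over $\oF_p$ if and only if the field is
algebraic over $\F_p$ or is a global function field. So $\PP^2(\oF_p(t))$ is not algebraic over $\oF_p$, although it is the union
of the planes $\PP^2(\F_{p^m}(t))$, each of which is.
\end{example}

\end{document}
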